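# Einstein deformations of positive quaternion-Kähler manifolds via three Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Homma and Semmelmann described the infinitesimal Einstein deformations and the destabilising directions of a positive quaternion-Kähler manifold. We give a short proof of their theorem. A Dirac operator pairs the even and odd parts of each nonzero eigenspace of its square. For three suitable twisted Dirac operators, only three bundles contribute to this pairing up to the stability threshold. The three resulting identities between multiplicities give the theorem.

## 1. Introduction

Let $(M^{4n},g)$, $n\ge2$, be a positive quaternion-Kähler manifold. That is, $M$ is connected and complete, has holonomy in $\mathrm{Sp}(1)\cdot\mathrm{Sp}(n)$, and has positive scalar curvature. Then $\mathrm{Ric}=\mu g$ with $\mu>0$, and $M$ is compact. Write $TM^{\mathbb C}=H\otimes E$, where $H$ and $E$ are the standard representations of $\mathrm{Sp}(1)$ and $\mathrm{Sp}(n)$. The trace-free symmetric 2-tensors split as
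$$\mathrm{Sym}^2_0T=A\oplus B,\qquad A=\mathrm{Sym}^2H\otimes\mathrm{Sym}^2E,\qquad B=\Lambda^2_0E .$$

Let $\Delta$ be the Lichnerowicz Laplacian. We write $V_\lambda$ for its $\lambda$-eigenspace on a bundle $V$. The eigenspaces on functions and on trace-free, divergence-free symmetric 2-tensors are denoted by $F_\lambda$ and $TT_\lambda$. The space of *infinitesimal Einstein deformations* is $TT_{2\mu}$. The space of *destabilising directions* is $\bigoplus_{\lambda<2\mu}TT_\lambda$.

**Theorem** (Homma–Semmelmann [HS, Theorem A]). *Put $\lambda_1=\frac{n+1}{n+2}\,2\mu$. Then*
$$TT_{2\mu}\cong F_{2\mu},\qquad\quad \bigoplus_{\lambda<2\mu}TT_\lambda\;\cong\;A_{\lambda_1}\oplus\bigoplus_{\lambda_1<\lambda<2\mu}F_\lambda .$$

### Previous work

The proof in [HS] is the only direct one I know. It analyses the fifteen generalised gradients on $T$, $A$ and $B$. Its tools are the systems of Weitzenböck formulas and the eigenvalue bounds of [H], a relative dimension formula, and a commutator theorem for generalised gradients. For $n=2$ it refers to the Poon–Salamon classification.

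Stability of the symmetric examples, the Wolf spaces, was settled in [K, SW2]. Recent preprints [O, HLW, Y] announce the LeBrun–Salamon conjecture, that there are no other examples. This would reduce the theorem to computations on Wolf spaces, but through a much deeper result. We use no classification.

### What is new

The new step is Proposition 3. If $m_\lambda(V)=\dim V_\lambda$, it says that for $0<\lambda\le2\mu$
$$m_\lambda(T)-m_\lambda(\mathrm{Sym}^2H)\;=\;\dim F_\lambda\;=\;m_\lambda(B)\;=\;m_\lambda(A),$$
where the last equality requires $\lambda\ne\lambda_1$. Each of the three expressions for the left side is read off from one twisted Dirac operator by the Clebsch–Gordan rule. This replaces the whole analysis of generalised gradients and covers every $n\ge2$. It also explains why $\lambda_1$ is exceptional: it is the value of $\Delta$ on the kernel of the third Dirac operator.

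The identity $\Delta=D^2+\text{const}$ (Lemma 1) and its use for lower bounds are due to Semmelmann and Weingart [SW1]. They apply it to the kernel of $D$ to obtain index formulas, as does [HS]. We apply it away from the kernel, using the pairing of eigenspaces familiar from McKean–Singer [MS]. A short proof of Lemma 1 is included, so no result of [HS], [H] or [SW1] is assumed.

Besides elementary representation theory and elliptic theory, we use the Schrödinger–Lichnerowicz formula [LM, §II.8] and two standard facts about Einstein metrics, stated in Section 4.

## 2. The Dirac identity

Scale $g$ so that $\mathrm{scal}=8n(n+2)$. Then
$$\lambda_1=4(n+1),\qquad 2\mu=4(n+2).$$
Let $G=\mathrm{Sp}(1)\times\mathrm{Sp}(n)$, with Lie algebra $\mathfrak g\subset\mathfrak{so}(4n)$. Put $H_k=\mathrm{Sym}^kH$. For $0\le r\le n$, let $E_r=\Lambda^r_0E$ be the primitive part of $\Lambda^rE$. We often omit tensor signs, so that $T=H_1E_1$ and $B=E_2$. A representation of $G$ on which $(-1,-1)$ acts trivially defines a bundle with connection on $M$, denoted by the same letter. Real bundles are complexified, which does not change multiplicities.

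### The Laplacian

Let $(e_i)$ be an adapted orthonormal frame. We use the conventions $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $(X\wedge Y)Z=g(X,Z)Y-g(Y,Z)X$. The curvature takes values in $\mathfrak g$ and has pair symmetry, so
$$\rho=\sum_{i<j}(e_i\wedge e_j)\otimes R(e_i,e_j)\ \in\ \mathrm{Sym}^2\mathfrak g .$$
Let $\xi\otimes\eta\in\mathfrak g\otimes\mathfrak g$ act on a representation $V$ as the composite $\xi\eta$, and let $q_V$ be the action of $\rho$. Define
$$\Delta=\nabla^*\nabla+q_V .$$
On tensors this is the Lichnerowicz Laplacian, and on forms it is the Hodge Laplacian. It commutes with all bundle maps induced by $G$-equivariant maps. Hence $m_\lambda(V)=\dim\ker(\Delta-\lambda)$ depends only on the isomorphism class of the representation $V$, and is additive in $V$.

### Spinors

Since $G$ is simply connected, it acts on the spinor module $\Sigma$ of $\mathbb R^{4n}$. We have the classical decomposition [BS, W]
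$$\Sigma=\bigoplus_{r=0}^n\Sigma_r,\qquad \Sigma_r=H_{n-r}E_r. \tag{1}$$
To check it, take a torus element with eigenvalues $t^{\pm1}$ on $H$ and $z_i^{\pm1}$ on $E$. Its eigenvalues on $T$ are $(tz_i)^{\pm1}$ and $(t/z_i)^{\pm1}$. Its trace on $\Sigma$ is therefore
$$\prod_{i=1}^n(t+t^{-1}+z_i+z_i^{-1})=t^{-n}\prod_{i=1}^n(1+tz_i)(1+tz_i^{-1})=\sum_{p=0}^{2n}t^{p-n}\chi_{\Lambda^pE}.$$
In the Lefschetz decomposition of $\Lambda^*E$, the module $E_r$ occurs once in each degree $p=r,r+2,\dots,2n-r$. The corresponding powers $t^{p-n}$ add up to the character of $H_{n-r}$. This proves (1).

The element $(1,-1)\in G$ acts as $-1$ on $T$ and as $(-1)^r$ on $\Sigma_r$. So Clifford multiplication reverses the parity of $r$.

Let $W=H_lE_s$ with $l+s\equiv n \pmod 2$. Then $(-1,-1)$ acts trivially on $\Sigma\otimes W$. This bundle and its self-adjoint Dirac operator $D=\sum_i e_i\cdot\nabla_{e_i}$ are therefore globally defined, whether or not $M$ is spin.

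**Lemma 1** ([SW1]). *On $\Sigma\otimes H_lE_s$,*
$$\Delta=D^2+c(l,s),\qquad c(l,s)=(l+1)^2-(n+1-s)^2 .$$

*Proof.* For $i\neq j$, the element $e_i\wedge e_j$ acts on $\Sigma$ as $\frac12e_ie_j$. Put $\kappa=\sum_{i<j}(e_i\wedge e_j)_\Sigma\otimes R(e_i,e_j)_W$. The Schrödinger–Lichnerowicz formula reads
$$D^2=\nabla^*\nabla+2q_\Sigma+2\kappa,\qquad q_\Sigma=\tfrac18\mathrm{scal}=n(n+2).$$
Since $\rho$ is symmetric, $q_{\Sigma\otimes W}=q_\Sigma+2\kappa+q_W$. Hence $\Delta=D^2+q_W-n(n+2)$.

We now determine $q_W$ from the fact that $\rho$ acts as $n(n+2)$ on each $\Sigma_r$. Write $\rho=\rho_H+\rho'+\rho_E$ according to
$$\mathrm{Sym}^2\mathfrak g=\mathrm{Sym}^2\mathfrak{sp}(1)\,\oplus\,\big(\mathfrak{sp}(1)\otimes\mathfrak{sp}(n)\big)\,\oplus\,\mathrm{Sym}^2\mathfrak{sp}(n).$$
Let $J_1,J_2,J_3\in\mathfrak{sp}(1)$ be the standard complex structures. The Casimir element $C=-\sum_pJ_p\otimes J_p$ acts on $H_k$ as $k(k+2)$.

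On $\Sigma_0=H_n$, the elements $\rho_H$ and $C$ act in the same way. The action map $\mathrm{Sym}^2\mathfrak{sl}_2\to\mathrm{End}(H_n)$ is injective for $n\ge2$. Indeed, its domain is the sum of two inequivalent irreducible modules, generated by $C$ and by the square of a raising operator, and neither generator acts as zero. Thus $\rho_H=C$.

On $\Sigma_1=H_{n-1}E$, the element $\rho'$ acts as $n(n+2)-C-\rho_E$, which commutes with $\mathfrak{sp}(1)$. But $\mathfrak{sp}(1)\otimes\mathfrak{sp}(n)$ embeds equivariantly in $\mathrm{End}(H_{n-1})\otimes\mathrm{End}(E)$ and has no nonzero $\mathfrak{sp}(1)$-invariant element. Thus $\rho'=0$, and
$$\rho=C+\rho_E. \tag{2}$$

Finally, the action on $\Sigma_s$ shows that $\rho_E$ acts on $E_s$ as $n(n+2)-(n-s)(n-s+2)$. Therefore
$$q_W-n(n+2)=l(l+2)-(n-s)(n-s+2)=c(l,s).\qquad\square$$

**Corollary 2.**

(i) *If $l+s\equiv n\pmod 2$ and $\lambda\ne c(l,s)$, then*
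$$\sum_{r=0}^n(-1)^r\,m_\lambda(\Sigma_r\otimes H_lE_s)=0 .$$

(ii) *If $k+a+b$ is even, then on $H_kE_aE_b$*
$$\Delta\ \ge\ \beta(k,a,b):=(k+a-b)(2n+2+k-a-b).$$

*Proof.* (i) By Lemma 1, $D$ preserves the $\lambda$-eigenspace of $\Delta$, and its square there is the nonzero scalar $\lambda-c(l,s)$. So $D$ maps the part with $r$ even isomorphically onto the part with $r$ odd.

(ii) Take $l=n+k-b$. Then $H_k\subset H_{n-b}H_l$, so $H_kE_aE_b\subset\Sigma_b\otimes H_lE_a$. Since $D^2\ge0$, we get $\Delta\ge c(l,a)=\beta(k,a,b)$. $\square$

In particular, as $A\subset H_2E_1E_1$,
$$\Delta\ge\lambda_1\ \text{ on } T \text{ and on } A,\qquad\quad \Delta\ge4n\ \text{ on } B. \tag{3}$$

## 3. Three cancellations

**Proposition 3.** *For $0<\lambda\le2\mu$,*
$$
\begin{aligned}
\text{(a)}\quad m_\lambda(T)&=m_\lambda(H_2)+\dim F_\lambda,\\
\text{(b)}\quad m_\lambda(T)&=m_\lambda(H_2)+m_\lambda(B),\\
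\text{(c)}\quad m_\lambda(T)&=m_\lambda(H_2)+m_\lambda(A)\qquad\text{if }\lambda\ne\lambda_1 .
\end{aligned}
$$

*Proof.* Call a bundle *negligible* if $\Delta>2\mu=4(n+2)$ on it. Such bundles contribute nothing to the sum in Corollary 2(i). By the Clebsch–Gordan rule,
$$\Sigma_r\otimes H_lE_s=\bigoplus_k H_kE_rE_s,\qquad k=|l-n+r|,\ |l-n+r|+2,\ \dots,\ l+n-r .$$

**(a) Twist by $H_n$.** Here $c(n,0)=0$. The summands $H_kE_r$ have $k\ge r$ and $k+r$ even. Those with $k+r\ge4$ are negligible, because
$$\beta(k,r,0)=(k+r)(2n+2+k-r)\ge8(n+1).$$
What remains is $\mathbb C\oplus H_2$ for $r=0$ and $T$ for $r=1$. Corollary 2(i) gives (a).

**(b) Twist by $H_{n-2}$.** Here $c(n-2,0)=-4n$. The summands $H_kE_r$ have $k\ge|r-2|$, and $k+r$ is even and at most $2n-2$. A summand with $k+r\ge4$ can thus occur only when $n\ge3$. It is then negligible, because
$$\beta(k,r,0)\ge8n>4(n+2).$$
What remains is $H_2$ for $r=0$, $T$ for $r=1$, and $B$ for $r=2$. This gives (b).

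**(c) Twist by $H_{n+1}E$.** Here $c(n+1,1)=4(n+1)=\lambda_1$. The summands $H_kE_rE$ have $k\ge r+1$ and $k+r$ odd. Those with $k+r\ge5$ are negligible, because
$$\beta(k,r,1)=(k+r-1)(2n+1+k-r)\ge8(n+1).$$
This leaves $T\oplus H_3E$ for $r=0$, and for $r=1$
$$H_2\otimes E\otimes E=H_2\oplus A\oplus H_2E_2 .$$
The bundles $H_3E$ and $H_2E_2$ are also negligible, since $\beta(3,1,0)=8(n+2)$ and $\beta(2,2,0)=8(n+1)$. This gives (c). $\square$

## 4. Proof of the theorem

By (3) and Proposition 3(b), $\Delta$ has no eigenvalue below $\lambda_1$ on $A$ or on $B$. So $TT_\lambda=0$ for $\lambda<\lambda_1$. From now on let $\lambda_1\le\lambda\le2\mu$.

For a 1-form $\alpha$, let $K\alpha$ be the trace-free symmetric part of $\nabla\alpha$. The adjoint of $K$ is $\delta=-\mathrm{div}$ on $\mathrm{Sym}^2_0T$. We use two classical facts, valid on every compact Einstein manifold of dimension $4n$ (see [L, Be]). First, $K$ and $\delta$ commute with $\Delta$. Second, the Bochner–Yano formula holds for the $L^2$ norms:
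$$2\|K\alpha\|^2=\langle(\Delta-2\mu)\alpha,\alpha\rangle+\Big(1-\frac1{2n}\Big)\|\delta\alpha\|^2. \tag{4}$$
The first fact gives the orthogonal decomposition
$$A_\lambda\oplus B_\lambda=TT_\lambda\oplus K(T_\lambda). \tag{5}$$

By Hodge theory, $T_\lambda$ is the direct sum of $dF_\lambda$ and the coclosed eigenforms. If $\alpha\in T_\lambda$ is coclosed, the right side of (4) is at most $0$, so $K\alpha=0$. If $\alpha\in dF_\lambda$, then $\|\delta\alpha\|^2=\lambda\|\alpha\|^2$, so
$$2\|K\alpha\|^2\ge\big(\tfrac74\lambda_1-2\mu\big)\|\alpha\|^2=(3n-1)\|\alpha\|^2 .$$
Hence $K(T_\lambda)=K(dF_\lambda)\cong F_\lambda$.

Parts (a) and (b) of Proposition 3 give $m_\lambda(B)=\dim F_\lambda$. So (5) yields
$$\dim TT_\lambda=m_\lambda(A)\qquad(\lambda_1\le\lambda\le2\mu). \tag{6}$$
For $\lambda=\lambda_1$ this says $TT_{\lambda_1}\cong A_{\lambda_1}$. For $\lambda_1<\lambda\le2\mu$, parts (a) and (c) give $m_\lambda(A)=\dim F_\lambda$, so $TT_\lambda\cong F_\lambda$. This proves both assertions. $\blacksquare$

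## 5. Two complements

The proof is complete. We add that the same method recovers the explicit isomorphisms of [HS, §6] and Theorem B of [HS].

### Explicit isomorphisms

For $f\in F_\lambda$, let $h_A(f)\in A_\lambda$ and $h_B(f)\in B_\lambda$ be the components of $K\,df=\nabla df+\frac{\lambda}{4n}fg$. Put
$$u=\tfrac34(\lambda-\lambda_1),\qquad v=\tfrac{n-1}{4n}(\lambda+4n).$$

**Proposition 4.** *We have $TT_{\lambda_1}=A_{\lambda_1}$. For $\lambda_1<\lambda\le2\mu$, the map $f\mapsto v\,h_A(f)-u\,h_B(f)$ is an isomorphism $F_\lambda\to TT_\lambda$.*

*Proof.* The projection of $\mathrm{Sym}^2T$ onto $A$ is $\frac18C=\frac14(3-P)$, where $P$ is the parallel operator $Ph=\sum_ph(J_p\cdot,J_p\cdot)$.

Give $\mathfrak{so}(4n)$ the inner product with orthonormal basis $(e_i\wedge e_j)_{i<j}$, so that $|J_p|^2=2n$. Pairing the first factor of (2) with $J_p$ gives, on vector fields,
$$\sum_i\nabla^2_{e_i,J_pe_i}=\tfrac12\sum_iR(e_i,J_pe_i)=-2nJ_p .$$
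Therefore
$$\delta(P\nabla df)(X)=-\sum_{i,p}g\big(\nabla^2_{e_i,J_pe_i}\mathrm{grad}f,\,J_pX\big)=6n\,df(X).$$
Together with $\delta\nabla df=(\lambda-\mu)\,df$ and $\delta(fg)=-df$, this gives
$$\delta h_A(f)=u\,df,\qquad\delta h_B(f)=v\,df .$$

So the stated map takes values in $TT_\lambda$. The $A$-component of the image of $f$ has divergence $uv\,df$, and $uv\neq0$ for $\lambda>\lambda_1$. The map is thus injective, and it is bijective because the dimensions agree.

For $\lambda=\lambda_1$ we get $\|h_A(f)\|^2=\langle\delta h_A(f),df\rangle=0$. Hence $K(T_{\lambda_1})\subset B_{\lambda_1}$, and (5) gives $A_{\lambda_1}\subset TT_{\lambda_1}$. Equality follows from (6). $\square$

### The spectral gap on $\mathrm{Sym}^2E$

**Proposition 5** ([HS, Theorem B]). *Every nonzero eigenvalue of $\Delta$ on $\mathrm{Sym}^2E$ is at least $4n=\frac{\mathrm{scal}}{2(n+2)}$.*

*Proof.* Twist by $H_{n-1}E$, for which $c(n-1,1)=0$. The bundle $\mathrm{Sym}^2E\subset E\otimes E$ occurs for $r=1$. By Corollary 2(i), each of its nonzero eigenvalues also occurs on some $H_kE_rE$ with $r$ even and $k\ge|r-1|$. For $r=0$ we have $\beta(k,1,0)\ge4(n+1)$. For $r\ge2$ we have $\beta(k,r,1)\ge4n$. $\square$
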